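\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fk}{\mathsf{k}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dett}{\operatorname{det}_2}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }
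\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The universal instability of magnetized plasma columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B35, 82D10}
\keywords{Vlasov--Poisson system, magnetic confinement, drift waves, long-wave instability}

\begin{abstract}
We consider the Vlasov--Poisson system for several species in a uniform magnetic field, near a neutral plasma column with no axial current. We prove that if the mean square axial velocities of the positive and negative charges differ, then the column has exponentially growing modes for all densities outside a locally finite set. The cross-section and the Larmor radii are arbitrary. For local Maxwellians with a gentle density gradient there is no exception. This gives a proof, without the local or gyrokinetic approximation, of the universal drift instability predicted in the 1960s. The modes are long waves along the field, and their growth rate is the power $2/3$ of the wavenumber, up to logarithms. We also show that they lead to nonlinear instability.
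\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hot, dilute plasma in a uniform magnetic field of strength $B>0$ is described, in the electrostatic regime, by the Vlasov--Poisson system
\begin{equation}\label{VP}\tag{VP}
\begin{aligned}
\partial_tf_s+v\cdot\nabla_xf_s+u\,\partial_zf_s+\Omega_sv^\perp\cdot\nabla_vf_s&=\frac{q_s}{m_s}\big(\nabla_x\phi\cdot\nabla_vf_s+\partial_z\phi\,\partial_uf_s\big),\\
-(\Delta_x+\partial_z^2)\phi&=\sum_sq_s\int f_s\dd v\dd u .
\end{aligned}
\end{equation}
The position $x\in\R^2$ and the velocity $v\in\R^2$ are transverse to the field, while $z$ and $u$ are parallel to it, and $v^\perp=(v_2,-v_1)$. The index $s$ runs over finitely many species, with masses $m_s>0$, charges $q_s\ne0$ and gyrofrequencies $\Omega_s=q_sB/m_s$.

In the absence of an electric field, a particle turns around its guiding center
\[
X_s=x+v^\perp/\Omega_s ,
\]
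which does not move. The magnetic field can therefore hold a neutral plasma of any shape.

\begin{Def}\label{def:column}
A \emph{column} is a family of smooth functions $F_s(x,v,u)\ge0$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $F_s$ depends only on $(X_s,|v|,|u|)$, and $\sum_sq_s\int F_s\dd v\dd u=0$ for every $x$;
\item\label{C2} for some $\gamma>0$ and all $\alpha$, we have $|\partial^\alpha F_s|\le C_\alpha\exp(-|(x,v,u)|^\gamma)$.
\end{enumerate}
\end{Def}

If $F$ is a column and $a>0$, then $aF$ is a steady state of \eqref{VP} with $\phi=0$. The basic example is the \emph{local Maxwellian}
\begin{equation}\label{Maxw}
F_s=N_s(X_s)\,(2\pi\theta_s)^{-3/2}\exp\Big(-\frac{|v|^2+u^2}{2\theta_s}\Big),
\end{equation}
with thermal speed $\theta_s^{1/2}$ and Larmor radius $r_s=\theta_s^{1/2}/|\Omega_s|$. It contains no beam and no axial current. Nevertheless, Galeev, Oraevskii and Sagdeev \cite{GOS} predicted in 1963 that a density gradient alone makes such a plasma unstable (see also \cite{KR}). Since every confined plasma has a density gradient, the instability was named \emph{universal}. The prediction rests on freezing the coefficients in $x$, and it leaves two questions about \eqref{VP} itself.
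\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Does the linearized system have growing modes, and for which columns?
\item\label{Q2} If so, do the solutions of the nonlinear system move away from the column?
\end{enumerate}
We answer both for a class of columns defined by one scalar condition.

\subsection{Main results}
A \emph{growing mode} with wavenumber $k>0$ and frequency $\omega$, $\Im\omega>0$, is a nonzero solution of the linearized system of the form $\e^{i(kz-\omega t)}(g_s(x,v,u),\varphi(x))$, with $g_s$ in the Schwartz class and $\varphi\in H^\infty(\R^2)$. We set
\[
\Theta=\sum_sq_s\int u^2F_s\dd x\dd v\dd u,\qquad \mathfrak m=\sum_sm_s\int F_s\dd x\dd v\dd u .
\]
For two species, $\Theta\ne0$ means that the mean of $u^2$ is not the same for ions and electrons. This holds, for instance, when they have the same temperature and different masses.

\begin{Thm}\label{thm:main}
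Let $B>0$ and let $F$ be a column with $\Theta\neq0$. There is a set $\cE\subset(0,\infty)$, finite in every bounded interval, with the following property. For each $a\in(0,\infty)\setminus\cE$, the steady state $aF$ has a sequence of growing modes with wavenumbers $k_j\to0$ and frequencies $\omega_j$ satisfying, for some $C>0$,
\begin{equation}\label{rate}
k_j^{2/3}|\log k_j|^{-C}\le\Im\omega_j\le|\omega_j|\le k_j^{2/3}|\log k_j|^{C}.
\end{equation}
\end{Thm}

No symmetry or monotonicity is assumed, and the column need not be close to any limiting regime. In the classical setting of the universal instability, the set $\cE$ plays no role.

\begin{Thm}\label{thm:Maxw}
Let $F\neq0$ be a column of the form \eqref{Maxw}, with two species $s=\pm$. Assume that $\theta_+\ne\theta_-$ and that
\begin{equation}\label{gentle}
\sum_{s=\pm}\frac{m_sr_s^2}{4B^2}\,\sup_{\{N_s>0\}}\frac{|\nabla N_s|^2}{N_s}<1 .
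\end{equation}
Then $F$ has a sequence of growing modes satisfying \eqref{rate}, with $k_j\to0$.
\end{Thm}

Condition \eqref{gentle} is an \emph{upper} bound on the gradient. Thus no gradient is too weak to produce the instability.

\begin{Rem}
Let $G_r$ be the centered Gaussian density on $\R^2$ with variance $r^2$ in each direction. The spatial density of \eqref{Maxw} is $N_s*G_{r_s}$. Suppose that $q_+>0>q_-$ and $r_+\ge r_-$, and take any nonzero $0\le N\in C_c^\infty(\R^2)$. Then
\[
N_+=N(\cdot/L),\qquad N_-=\frac{q_+}{|q_-|}\,N_+*G_{(r_+^2-r_-^2)^{1/2}}
\]
defines a column. The left-hand side of \eqref{gentle} is $O(L^{-2})$, because $|\nabla N|^2\le CN$ and this inequality is preserved by convolution. So Theorem \ref{thm:Maxw} covers all sufficiently wide columns of this family, whatever the density and the field.
\end{Rem}

For compactly supported columns, every long wave is unstable and the logarithms disappear.

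\begin{Thm}\label{thm:compact}
In Theorem \ref{thm:main}, assume also that the $F_s$ are supported in $\{|x|\le R\}$, and let $a\notin\cE$. There is $\lambda$ with $\Im\lambda>0$ such that, for every small $k>0$, $aF$ has a growing mode with frequency
\[
\omega(k)=(\lambda+o(1))\,k^{2/3},\qquad k\to0 .
\]
If $a$ is small enough, or more generally if $I+aP>0$ for the operator $P$ of Proposition \ref{prop:D}, then $a\notin\cE$ and one can take
\begin{equation}\label{explicit}
\Im\lambda\ge\frac{\sqrt3}{2}\Big(\frac{aB|\Theta|}{2\pi R^2B^2+a\mathfrak m}\Big)^{1/3}.
\end{equation}
\end{Thm}

The first assertion also holds inside a conducting cylinder, see Remark \ref{rem:wall}. Our last result answers \ref{Q2}.

\begin{Thm}\label{thm:nonlin}
Let $F$ be a column which has a growing mode of wavenumber $k$. There are $\eps_0,R_0>0$ and, for all small $\delta>0$, nonnegative classical solutions $f^\delta$ of \eqref{VP}, $2\pi/k$-periodic in $z$ and defined up to a time $T_\delta=O(|\log\delta|)$, such that $f^\delta(0)-F=O(\delta)$ in every Sobolev space with polynomial weights in $(x,v,u)$, while
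\[
\|f^\delta(T_\delta)-F\|_{L^2}\ge\eps_0,\qquad\|\nabla_{x,z}\phi^\delta(T_\delta)\|_{L^2(|x|\le R_0)}\ge\eps_0 .
\]
\end{Thm}

\begin{Rem}
We do not know whether the densities in $\cE$ are true exceptions. We also leave aside the case $\Theta=0$. It contains the electron--positron plasma with equal temperatures, for which the local theory predicts no drift instability \cite{Hel}. Finally, our theorems concern the electrostatic model, a uniform field and steady states without electric field. The cylinder has to be long enough to contain the unstable waves.
\end{Rem}

\subsection{Main difficulties and context}

\step{Drift waves in the physics literature}
In the local theory one looks for plane waves, treating the density and its gradient as constants. The dispersion relation is then scalar. At large parallel phase velocity it reduces to a cubic equation, whose unstable root is of order $k^{2/3}$, see \cite{RS,Mik}. Formal calculations of this kind have proved delicate. In a sheared field, the universal mode was first believed to be unstable, then shown to be stable at small Larmor radius \cite{RM,TCWS}, and finally found numerically at shorter scales \cite{LAD}. We refer to \cite{HP} for this history and for an analysis of the gyrokinetic model. Nonlocal versions of the Vlasov--Poisson problem have been studied for special profiles by analytical approximation and numerics, for example in \cite{Dav,TG}. To our knowledge, the universal instability has not been proved for \eqref{VP}, even for one profile.

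\step{Confined steady states}
Compactly supported steady states with zero potential in a uniform field were constructed by Skubachevskii \cite{Sku}. Further families are due to Knopf \cite{Kno} and to Belyaeva, Gebhard and Skubachevskii \cite{BGS}, who leave the question of stability open. Knopf and Weber \cite{KW} proved the stability of a class of confined steady states in the model where nothing depends on $z$. Theorem \ref{thm:compact} shows that, for neutral columns, an arbitrarily slow dependence on $z$ produces growth. For the \emph{homogeneous} Maxwellian, by contrast, Bedrossian and Wang \cite{BW} proved that the modes with $k\ne0$ are Landau damped. Drift instabilities have also been analyzed rigorously in a fluid model of a tokamak \cite{HK}.

\step{Long waves and an accumulating spectrum}
Long-wave instabilities are often obtained by perturbing an isolated zero mode generated by a symmetry, as for solitary waves \cite{RT}. Here the relevant motion is the rigid drift of the column in a uniform electric field, which separates no charge. There are three obstacles to using it. First, the frequency $0$ is not isolated, since drift waves accumulate there. Second, the potential of a uniform field has infinite energy. If the column has Gaussian tails, cutting this potential off gives only an approximate zero mode. Third, the quadratic form that plays the role of the inertia need not be positive.

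\subsection{Strategy of the proof and organization of the paper}
In Section \ref{sec:D} we reduce the eigenvalue problem to an operator $D_a(\omega,k)$ acting on the potential. For $|\omega|\approx k^{2/3}$ we show that
\[
D_a(\omega,k)\approx I+aP-\frac{a}{\omega}K_0-\frac{ak^2}{\omega^3}K_2 ,
\]
with self-adjoint $P,K_0,K_2$. The splitting into a gyroaveraged part and a polarization $P$ is the usual one in gyrokinetic theory \cite{BH}, but we do not assume a small Larmor radius. The singular term $K_0/\omega$ forces the potential towards the kernel of $K_0$. By neutrality, $K_0$ annihilates the linear potential $x_1+ix_2$, on which $K_2$ takes the value $2\Theta/B$. This leads to an equation $\omega^3=\mu k^2$ with $\mu\ne0$, which always has a root in the upper half-plane.

Section \ref{sec:modes} makes this argument rigorous. For compact supports it is enough to pass to the limit and apply Hurwitz's theorem. In general there is no limit problem. We then select a long range of scales in which the spectrum of $K_0$ hardly interacts with $K_2$, and we show that the absence of growing modes would contradict a sum rule. The sum rule is proved in Appendix \ref{app}. It uses a contour integral of Carleman type, in the spirit of Matsaev's estimates for Volterra operators \cite{GK}.

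Section \ref{sec:nonlin} proves Theorem \ref{thm:nonlin} by the bootstrap method of \cite{GS,BaGS}.

\step{Notation}
We write $\jap x=(1+|x|^2)^{1/2}$. Sesquilinear forms are linear in the first argument. We denote by $\|\cdot\|$ the $L^2$ norm or the operator norm, and by $\|\cdot\|_r$ the norm of the Schatten class $\fS_r$. For regularized determinants and Schatten classes we refer to \cite{Sim}. In particular we use the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Sim}
\begin{equation}\label{KSS}
\|f(x)h(-i\nabla)\|_r\le C\|f\|_{L^r}\|h\|_{L^r},\qquad2\le r<\infty .
\end{equation}
The species index is omitted when no confusion can arise.

\section{The dispersion operator for long waves}\label{sec:D}

Let $\cH=L^2(\R^2)$ and $\Sigma=\{\omega:\pi/24<\arg\omega<7\pi/8\}$. This section is devoted to the following statement.

\begin{Prop}\label{prop:D}
Let $F$ be a column. There are bounded self-adjoint operators $K_0,K_2,P$ on $\cH$ and, for $a,k>0$, bounded operators $D_a(\omega,k)$, holomorphic in $\{\Im\omega>0\}$, with these properties.
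\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} If $D_a(\omega,k)$ is not invertible, then $aF$ has a growing mode with wavenumber $k$ and frequency $\omega$.
\item\label{D2} For fixed $a$, as $k\to0$, uniformly for $\omega\in\Sigma$ with $k^{7/10}\le|\omega|\le k^{1/2}$,
\[
\Big\|D_a(\omega,k)-\Big(I+aP-\frac a\omega K_0-\frac{ak^2}{\omega^3}K_2\Big)\Big\|=O(k^{1/6}).
\]
\item\label{D3} We have $P\in\fS_4$ and $K_2\in\fS_{3/2}$. Complex conjugation commutes with $P$ and anticommutes with $K_0$ and $K_2$.
\item\label{D4} Let $E(y)$ be the spectral projection of $K_0$ on $[-y,y]$. If $\Theta\ne0$, then for small $y>0$
\[
\|E(y)K_2E(y)\|\ge c\,|\log y|^{-2/\gamma},\qquad c>0 .
\]
\end{enumerate}
\end{Prop}

\step{Step 1 - Reduction to the potential}
Set $\cT=v\cdot\nabla_x+\Omega v^\perp\cdot\nabla_v$ and $U^t=\e^{t\cT}$. The flow of $\cT$ fixes $X$ and $u$ and rotates $v$. It is linear, preserves volume and has period $\tau=2\pi/|\Omega|$. Moreover $U^tF=F$. By the Cauchy--Schwarz inequality, for $G=G(x,v,u)$ and functions $h_1,h_2$ of $x$,
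\begin{equation}\label{basic}
\sup_t\int_{\R^5}|G|\,|h_1|\,|U^th_2|\le C\,\|\jap{(x,v,u)}^{10}G\|_{L^\infty}\,\|\jap x^{-3}h_1\|\,\|\jap x^{-3}h_2\| .
\end{equation}
Let $\cW$ be the space of functions on $\R^2$ with $\|\varphi\|_\cW=\|\jap x^{-3}\varphi\|+\|\jap x^{-3}\nabla\varphi\|<\infty$. It contains the affine functions.

The linearized Vlasov equation for a mode of $aF$ reads
\[
\big(\cT-i(\omega-ku)\big)g=a\frac qm\big(\nabla\varphi\cdot\nabla_vF+ik\varphi\,\partial_uF\big).
\]
For $\Im\omega>0$ it is solved by $g=a\,g[\varphi]$, where
\begin{equation}\label{gphi}
g[\varphi]=\frac qm\int_0^\infty\e^{i(\omega-ku)t}\,U^{-t}\big(\nabla\varphi\cdot\nabla_vF+ik\varphi\,\partial_uF\big)\dd t .
\end{equation}
By \eqref{basic}, the form $\fq(\varphi,\psi)=\sum_sq_s\int_{\R^5}g_s[\varphi]\,\overline\psi$ is bounded on $\cW$ and holomorphic in $\omega$. Let $V_k=(-\Delta+k^2)^{-1/2}$, which maps $\cH$ onto $H^1(\R^2)$, and define
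\[
\langle D_a(\omega,k)\xi,\eta\rangle=\langle\xi,\eta\rangle-a\,\fq(V_k\xi,V_k\eta).
\]
The form $\fq$ involves no derivative of $\psi$, and $\jap x^{-3}V_k\in\fS_4$ by \eqref{KSS}. Hence $D_a-I$ is compact. If $D_a$ is not invertible, there is a nonzero $\varphi\in H^1$ with
\[
(-\Delta+k^2)\varphi=a\sum_sq_s\int g_s[\varphi]\dd v\dd u .
\]
If $\varphi\in H^j$, then by \eqref{gphi} the derivatives of $g_s[\varphi]$ up to order $j-1$ are in $L^2$ with any polynomial weight, and so $\varphi\in H^{j+1}$. Thus $\varphi\in H^\infty$ and $g_s[\varphi]$ is a Schwartz function. This proves \ref{D1}.

\step{Step 2 - The drift and polarization forms}
Introduce
\[
\Pi=\frac1\tau\int_0^\tau U^{-t}\dd t,\qquad\Lambda=\int_0^\tau\Big(\frac12-\frac t\tau\Big)U^{-t}\dd t .
\]
Then $\Pi$ is the gyroaverage, $\Lambda\Pi=0$ and $\cT\Lambda=I-\Pi$. In $L^2$ with any $U^t$-invariant weight, $\Pi$ is an orthogonal projection and $\Lambda$ is skew-adjoint, with norm at most $1/|\Omega|$. For $j=0,2$ we define bounded forms on $\cW$ by
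\[
\fk_j(\varphi,\psi)=i\sum_s\frac{q_s^2}{m_s}\int_{\R^5}u^j\,(\nabla\varphi\cdot\nabla_vF_s)\,\overline{\Pi_s\psi},\qquad
\fp(\varphi,\psi)=\sum_s\frac{q_s^2}{m_s}\int_{\R^5}(\nabla\varphi\cdot\nabla_vF_s)\,\overline{\Lambda_s\psi}.
\]

These forms are Hermitian. To see it, consider the Poisson bracket
\[
\{f,h\}=\nabla_xf\cdot\nabla_vh-\nabla_vf\cdot\nabla_xh+\Omega\,(\partial_{v_1}f\,\partial_{v_2}h-\partial_{v_2}f\,\partial_{v_1}h).
\]
It is preserved by $U^t$, since $\cT=\{\cdot,|v|^2/2\}$, and $\nabla\varphi\cdot\nabla_vF=\{\varphi,F\}$. For test functions, an integration by parts gives
\[
b_t(\varphi,\psi):=\int u^j\{\varphi,F\}\,U^t\overline\psi=-\int u^jF\,\{\varphi,U^t\overline\psi\},
\qquad\text{so that}\qquad\overline{b_t(\psi,\varphi)}=-b_{-t}(\varphi,\psi).
\]
In $\fk_j$ this quantity is integrated against an imaginary constant. In $\fp$ it is integrated against a real weight which is odd under $t\mapsto\tau-t$. The claim follows. In particular, the three forms vanish when either argument is constant.

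Now let $\ell(x)=x_1+ix_2$. We have $\Pi x=X=x+v^\perp/\Omega$ and $\Lambda x=-v/\Omega^2$. Integrating by parts in $v$, we find for all $\varphi\in\cW$
\[
\fk_j(\varphi,\ell)=\frac1B\sum_sq_s\int_{\R^5}u^jF_s\,(\partial_1-i\partial_2)\varphi,\qquad
\fp(\varphi,\ell)=\frac1{B^2}\sum_sm_s\int_{\R^5}F_s\,(\partial_1-i\partial_2)\varphi .
\]
By the neutrality condition in \ref{C1}, we conclude that
\begin{equation}\label{linear}
\fk_0(\ell,\cdot)=0,\qquad\fk_2(\ell,\ell)=\frac{2\Theta}B,\qquad\fp(\ell,\ell)=\frac{2\mathfrak m}{B^2}.
\end{equation}

\step{Step 3 - The long-wave expansion}
Let $\omega$ be as in \ref{D2} and set $\nu=\omega-ku$, so that $|\nu|\ge\Im\omega\ge c|\omega|$. By periodicity,
\[
\int_0^\infty\e^{i\nu t}U^{-t}\dd t=\int_0^\tau\kappa(\nu,t)\,U^{-t}\dd t,\qquad\kappa(\nu,t)=\frac{\e^{i\nu t}}{1-\e^{i\nu\tau}},\qquad|\kappa|\le\frac C{|\omega|}.
\]
Moreover
\[
\kappa(\nu,t)=\frac i{\tau\nu}+\Big(\frac12-\frac t\tau\Big)+O\Big(|\omega|+\frac{k|u|}{|\omega|}\Big).
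\]
Indeed, for $|\nu|\tau\le1$ the remainder is $O(|\nu|)$ by Taylor's formula. For $|\nu|\tau>1$ it is $O(1/|\omega|)$, and in that case $k|u|\ge c$. We also have
\[
\frac1\nu=\frac1\omega+\frac{ku}{\omega^2}+\frac{k^2u^2}{\omega^3}+\frac{k^3u^3}{\omega^3\nu}.
\]
The second term does not contribute to $\fq$, because $F$ is even in $u$. The term $ik\varphi\,\partial_uF$ in \eqref{gphi} contributes $O(k/|\omega|)$. Using \eqref{basic}, we obtain, as forms on $\cW$,
\begin{equation}\label{qexp}
\fq=\fq_0+O\Big(|\omega|+\frac k{|\omega|}+\frac{k^3}{|\omega|^4}\Big)=\fq_0+O(k^{1/5}),\qquad\fq_0:=\frac1\omega\fk_0+\frac{k^2}{\omega^3}\fk_2-\fp .
\end{equation}

It remains to remove the dependence on $k$ from $V_k$. Define
\[
V_0\xi(x)=\frac1{2\pi}\int_{\R^2}\big(\e^{ip\cdot x}-\mathbf 1_{|p|<1}\big)\frac{\widehat\xi(p)}{|p|}\dd p .
\]
The frequencies $|p|<1$ contribute $O(|x|\,\|\xi\|)$, and the others contribute a function in $H^1$. So $V_0:\cH\to\cW$ is bounded. It commutes with complex conjugation and satisfies $\|\nabla V_0\xi\|=\|\xi\|$. Every function with gradient in $L^2$ is of the form $V_0\xi$ up to a constant. We let $K_0,K_2,P$ be the operators of the forms $\fk_0,\fk_2,\fp$ composed with $V_0$:
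\[
\langle K_j\xi,\eta\rangle=\fk_j(V_0\xi,V_0\eta),\qquad\langle P\xi,\eta\rangle=\fp(V_0\xi,V_0\eta).
\]
With $\chi_k(p)=1-|p|(|p|^2+k^2)^{-1/2}$, we have
\[
V_k\xi=V_0\xi-V_0\chi_k(-i\nabla)\xi+\frac1{2\pi}\int_{|p|<1}\frac{\widehat\xi(p)\dd p}{(|p|^2+k^2)^{1/2}} .
\]
Since $0\le\chi_k\le\min(1,k^2/|p|^2)$, we have $\|\chi_k\|_{L^2}=O(k)$, and the second term is $O(k\|\xi\|)$ in $\cW$. The third term is a constant of size $O(|\log k|^{1/2}\|\xi\|)$. The form $\fq_0$ ignores constants and has norm $O(k^{-7/10})$. Hence \eqref{qexp} gives \ref{D2}, with an error $O(k^{3/10}+k^{1/5}|\log k|)$.

\step{Step 4 - Schatten bounds}
The symmetries in \ref{D3} follow from the definitions, as $F$ is real. The low-frequency part of $\jap x^{-3}V_0$ is Hilbert--Schmidt, and the remaining part is in $\fS_4$ by \eqref{KSS}. Hence $P\in\fS_4$ by \eqref{basic}.

For $K_2$ we use the smoothing effect of the gyroaverage. Since $F$ is invariant, $\Pi\{\varphi,F\}=\{\Pi\varphi,F\}$. On functions of $(X,|v|,u)$ the bracket is $-\Omega^{-1}(\partial_{X_1}f\,\partial_{X_2}h-\partial_{X_2}f\,\partial_{X_1}h)$. Therefore $K_2$ is a finite sum of operators of the form
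\[
\int_{\R^3}Y_v^*\,G(\cdot,v,u)\,Z_v\dd v\dd u,\qquad Y_v=\jap X^{-3}\Pi V_0,\qquad Z_v=\jap X^{-3}\partial_{X_i}\Pi V_0 ,
\]
where $G$ is a Schwartz function and $Y_v,Z_v$ map $\cH$ to $L^2(\mathrm dX)$. With $r=|v/\Omega|$, we have $\Pi\e^{ip\cdot x}=J_0(r|p|)\e^{ip\cdot X}$. The Bessel function satisfies $|J_0(t)-1|\le t$ and $|J_0(t)|\le C\jap t^{-1/2}$. Computing the $L^2$ norm of the kernel of $Y_v$, and applying \eqref{KSS} to $Z_v$, we get
\[
\|Y_v\|_2\le C(1+r+r^{-1/2}),\qquad\|Z_v\|_6\le Cr^{-1/3}.
\]
The product of these bounds is locally integrable in $v\in\R^2$. H\"older's inequality gives $K_2\in\fS_{3/2}$, which completes \ref{D3}.

\step{Step 5 - An approximate rigid drift}
Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ on the unit disc, and set $\varphi_R=\chi(\cdot/R)\,\ell$. Then $\|\nabla\varphi_R\|=c_0R$. Let $\xi_R$ be the unit vector such that $V_0\xi_R-\varphi_R/(c_0R)$ is constant.

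The function $\nabla(\varphi_R-\ell)$ is bounded uniformly in $R$ and vanishes for $|x|<R$. By \eqref{linear}, \eqref{basic} and \ref{C2},
\[
\|K_0\xi_R\|\le C\e^{-R^\gamma/2}.
\]
Since $\varphi_R\to\ell$ in $\cW$, we also have $\langle K_2\xi_R,\xi_R\rangle=(2\Theta/B+o(1))(c_0R)^{-2}$. Choose $R^\gamma=4|\log y|$. Then $\|(I-E(y))\xi_R\|\le\|K_0\xi_R\|/y\le Cy$, and therefore
\[
|\langle K_2E(y)\xi_R,E(y)\xi_R\rangle|\ge c\,|\log y|^{-2/\gamma}-Cy .
\]
This proves \ref{D4} and Proposition \ref{prop:D}. \qed

\section{Construction of growing modes}\label{sec:modes}

From now on $\Theta\ne0$. For $\omega\in\Sigma$ we set
\[
A(\omega)=(I-aK_0/\omega)^{-1/2},
\]
using the principal branch. For real $\sigma$, the number $1-\sigma/\omega$ avoids $(-\infty,0]$ and has modulus at least $\sin(\pi/24)$. So $A$ is holomorphic, uniformly bounded and invertible. In the range of \ref{D2} we have
\begin{equation}\label{ADA}
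AD_aA=I+aAPA-\frac{ak^2}{\omega^3}AK_2A+O(k^{1/6}).
\end{equation}
We also write $E_\infty=E(0)$ for the projection on $\ker K_0$, and $P_\infty=E_\infty PE_\infty$.

\subsection{General columns}
We prove Theorem \ref{thm:main} with the help of the following result, established in Appendix \ref{app}. The sector in the statement lies on the Riemann surface of the logarithm.

\begin{Prop}\label{prop:sum}
Let $R_n\to\infty$ and $\eps_n\log R_n\to0$, and set
\[
\cS_n=\{\zeta:\ R_n^{-1}<|\zeta|<8R_n,\ -13\pi/8<\arg\zeta<7\pi/8\}.
\]
Let $H_n$ be self-adjoint operators, bounded in $\fS_2$, whose eigenvalues are symmetric about $0$, with multiplicities. Let $G_n$ be bounded in $\fS_1$. Let $L_n:\cS_n\to\fS_2$ be holomorphic, with
\[
\|L_n(\zeta)-H_n-G_n\|_2\le\eps_n,\qquad\|L_n(\zeta)\|_{3/2}^{3/2}\le R_n^{1/20}.
\]
If $I+\zeta L_n(\zeta)$ is invertible for all $n$ and all $\zeta\in\cS_n$, then $\Tr\big((H_n+G_n)^2\big)\to0$.
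\end{Prop}

\step{Step 1 - Choice of a range of scales}
Let $n$ be a large integer. For $0\le i\le n$, set
\[
y_i=\e^{-n(n+i)},\qquad h_i=\|E(y_i)K_2E(y_i)\|_2^2,\qquad Q_i=E(y_i)-E(y_{i+1})\quad(i<n).
\]
The $h_i$ are nonincreasing, and $cn^{-8/\gamma}\le h_i\le C$ by \ref{D3} and \ref{D4}. Thus $\sum_{i<n}\log(h_i/h_{i+1})\le C\log n$. For any orthonormal family $(e_i)$ we have $\sum_i\|Pe_i\|^4\le\|P\|_4^4$. As the $Q_i$ are mutually orthogonal, it follows that $\sum_i\|PQ_i\|^4\le C$. So there is $i<n$ with
\[
\log(h_i/h_{i+1})+\|PQ_i\|^4\le C\,\frac{\log n}n .
\]
For this $i$ we set $E_n^+=E(y_i)$, $E_n=E(y_{i+1})$ and
\[
\varpi_n=(y_iy_{i+1})^{1/2},\qquad\sigma_n=h_{i+1}^{1/2},\qquad M_n=\sigma_n^{-1}E_nK_2E_n,\qquad P_n=E_nPE_n .
\]
None of these depends on $a$. We have $\|M_n\|_2=1$ and $cn^{-4/\gamma}\le\sigma_n\le C$. By Pythagoras' theorem in $\fS_2$, $\|E_n^+K_2E_n^+-\sigma_nM_n\|_2^2=h_i-h_{i+1}$. Hence
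\begin{equation}\label{window}
\|\sigma_n^{-1}E_n^+K_2E_n^+-M_n\|_2+\|E_n^+PE_n^+-P_n\|\le Cn^{-1/5}.
\end{equation}
Finally, $E_n\to E_\infty$ strongly and $P$ is compact, so $P_n\to P_\infty$ in norm.

\step{Step 2 - The exceptional set}
Let $\cE_0$ be the set of $a\in\C$ for which $I+aP_\infty$ is not invertible. It is a locally finite subset of $\R\setminus\{0\}$. On each compact subset of $\C\setminus\cE_0$, the functions
\[
\Psi_n(a)=\Tr\Big(\big((I+aP_n)^{-1}M_n\big)^2\Big)
\]
are holomorphic for large $n$ and bounded by $\|(I+aP_n)^{-1}\|^2$. By Montel's theorem they converge, along a subsequence that we fix from now on, to a function $\Psi$ with $|\Psi(a)|\le\|(I+aP_\infty)^{-1}\|^2$. This bound shows that $\Psi$ is meromorphic on $\C$. Moreover $\Psi(0)=1$. Hence
\[
\cE=(0,\infty)\cap\big(\cE_0\cup\{\Psi=0\}\big)
\]
is finite in every bounded interval. We note that
\begin{equation}\label{coercive}
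I+aP>0\quad\Longrightarrow\quad a\notin\cE .
\end{equation}
Indeed, as $P$ is compact, we then have $c\le I+aP_n\le C$ for all $n$. So $a\notin\cE_0$, and
\[
\Psi_n(a)=\|(I+aP_n)^{-1/2}M_n(I+aP_n)^{-1/2}\|_2^2\ge C^{-2}.
\]

\step{Step 3 - Rescaling}
Fix $a\in(0,\infty)\setminus\cE$ and let $R_n=n^{20+120/\gamma}$. Define $k_n>0$, and $\omega$ as a function of $\zeta\in\cS_n$, by
\[
k_n^2\sigma_n=\varpi_n^3,\qquad\omega=\varpi_n|\zeta|^{-1/3}\e^{i(\pi-\arg\zeta)/3}.
\]
Then $\omega\in\Sigma$ and $-k_n^2/\omega^3=\zeta/\sigma_n$. Also, $|\log k_n|$ is of order $n^2$, and $|\omega|/k_n^{2/3}$ lies between two fixed powers of $n$. So \eqref{ADA} applies for large $n$, and every such $\omega$ satisfies \eqref{rate}.

Since $y_i/\varpi_n=\varpi_n/y_{i+1}=\e^{n/2}$, the spectral theorem gives
\[
\|(A-I)E_n\|+\|A(I-E_n^+)\|\le C\e^{-n/6}.
\]
The operator $A$ commutes with these projections. Combining with \eqref{window}, we obtain, uniformly on $\cS_n$,
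\[
\|\sigma_n^{-1}AK_2A-M_n\|_2+\|APA-P_n\|\le Cn^{-1/5}.
\]
Put $S_n=I+aP_n$. Then \eqref{ADA} becomes
\[
AD_a(\omega,k_n)A=B_n(\zeta)+a\zeta\sigma_n^{-1}AK_2A,\qquad\|B_n(\zeta)-S_n\|\le Cn^{-1/5},
\]
with $B_n$ holomorphic. As $a\notin\cE_0$, the inverses of $S_n$ and $B_n$ are uniformly bounded for large $n$. Therefore $D_a(\omega,k_n)$ is invertible if and only if $I+\zeta L_n(\zeta)$ is, where
\[
L_n(\zeta)=a\sigma_n^{-1}|S_n|^{1/2}B_n(\zeta)^{-1}AK_2A\,|S_n|^{-1/2}.
\]

\step{Step 4 - Conclusion}
Let
\[
H_n=a|S_n|^{-1/2}M_n|S_n|^{-1/2},\qquad G_n=(\operatorname{sign}S_n-I)H_n .
\]
The interval $[-y,y]$ is symmetric, so by \ref{D3} complex conjugation commutes with $E_n$ and $S_n$. It thus anticommutes with $H_n$, whose eigenvalues are consequently symmetric. The operator $S_n$ has at most $\|aP\|_4^4$ negative eigenvalues, so $G_n$ is bounded in $\fS_1$. By Step 3,
\[
\|L_n-H_n-G_n\|_2\le Cn^{-1/5},\qquad\|L_n\|_{3/2}^{3/2}\le C\sigma_n^{-3/2}\le Cn^{6/\gamma}\le R_n^{1/20}.
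\]
Lastly, $H_n+G_n$ is similar to $aS_n^{-1}M_n$, so that
\[
\Tr\big((H_n+G_n)^2\big)=a^2\Psi_n(a)\to a^2\Psi(a)\ne0 .
\]
By Proposition \ref{prop:sum}, there cannot be infinitely many $n$ for which $I+\zeta L_n(\zeta)$ is invertible on all of $\cS_n$. In view of \ref{D1}, this proves Theorem \ref{thm:main}. \qed

\subsection{Local Maxwellians}
We prove Theorem \ref{thm:Maxw}. By neutrality, $\Theta=q_+(\theta_+-\theta_-)\int N_+\ne0$. By \eqref{coercive}, it is enough to show that $I+P>0$.

Fix a species, write $F=N(X)M(v,u)$ and set $\beta=\sup|\nabla N|^2/N$. For $\varphi=V_0\xi$ we have
\[
\nabla\varphi\cdot\nabla_vF=-\theta^{-1}F\,\cT\varphi+h,\qquad|h|\le|\Omega|^{-1}M\,|\nabla N(X)|\,|\nabla\varphi| .
\]
Let $\mathcal A^2=\int F|(I-\Pi)\varphi|^2$. Since $\cT F=0$ and $\cT\Lambda=I-\Pi$,
\[
-\int F\,\cT\varphi\,\overline{\Lambda\varphi}=\mathcal A^2,\qquad\int F|\Lambda\varphi|^2\le\frac{\mathcal A^2}{\Omega^2},\qquad\int_{\{F>0\}}\frac{|h|^2}F\le\frac\beta{\Omega^2}\|\xi\|^2 .
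\]
The function $h$ vanishes where $F$ does. So the contribution of this species to $\langle P\xi,\xi\rangle$ is at least
\[
\frac{q^2}m\Big(\frac{\mathcal A^2}\theta-\frac{\beta^{1/2}}{\Omega^2}\mathcal A\|\xi\|\Big)\ge-\frac{q^2\theta\beta}{4m\Omega^4}\|\xi\|^2=-\frac{mr^2\beta}{4B^2}\|\xi\|^2 .
\]
Summing over the species and using \eqref{gentle}, we get $I+P>0$. \qed

\subsection{Compactly supported columns}
We prove Theorem \ref{thm:compact}. Let $\varphi=\ell$ for $|x|\le R$ and $\varphi=R^2\ell/|x|^2$ for $|x|\ge R$. Let $\xi\in\cH$ be such that $V_0\xi-\varphi$ is constant. The forms only see $\nabla\varphi$ on the support of $F$, so \eqref{linear} gives
\begin{equation}\label{test}
K_0\xi=0,\qquad\|\xi\|^2=4\pi R^2,\qquad\langle K_2\xi,\xi\rangle=\frac{2\Theta}B,\qquad\langle P\xi,\xi\rangle=\frac{2\mathfrak m}{B^2}.
\end{equation}
In particular $K_\infty=E_\infty K_2E_\infty$ is not zero, and $M_n\to K_\infty/\|K_\infty\|_2$ in $\fS_2$. Set
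\[
L_\infty=a(I+aP_\infty)^{-1}K_\infty .
\]
For $a\notin\cE$ we have $\Tr(L_\infty^2)=a^2\|K_\infty\|_2^2\,\Psi(a)\ne0$. By Lidskii's theorem, $L_\infty$ has an eigenvalue $\mu\ne0$. Let $\lambda$ be a cube root of $\mu$ with argument in $[\pi/6,5\pi/6]$. Then $\lambda\in\Sigma$.

Take $\omega=k^{2/3}\lambda'$, with $\lambda'$ in a small disc around $\lambda$. As $k\to0$, both $A(\omega)$ and its adjoint converge strongly to $E_\infty$, uniformly in $\lambda'$. Hence $APA\to P_\infty$ in norm and $AK_2A\to K_\infty$ in $\fS_2$. By \eqref{ADA}, $D_a(\omega,k)$ is invertible if and only if $I-\lambda'^{-3}L^{(k)}(\lambda')$ is, for a holomorphic family $L^{(k)}$ converging uniformly to $L_\infty$ in $\fS_2$. The regularized determinants converge to $\dett(I-\lambda'^{-3}L_\infty)$, which has an isolated zero at $\lambda$. Hurwitz's theorem gives zeros $\lambda'=\lambda+o(1)$ for all small $k$, and \ref{D1} gives the modes.

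If $I+aP>0$, then $a\notin\cE$ by \eqref{coercive}, and $L_\infty$ is similar to a self-adjoint operator with symmetric spectrum. By \eqref{test}, its largest eigenvalue satisfies
\[
\mu\ge\frac{a|\langle K_2\xi,\xi\rangle|}{\|\xi\|^2+a\langle P\xi,\xi\rangle}=\frac{aB|\Theta|}{2\pi R^2B^2+a\mathfrak m}.
\]
The choice $\lambda=\mu^{1/3}\e^{2i\pi/3}$ gives \eqref{explicit}. \qed

\begin{Rem}\label{rem:wall}
Suppose, as in \cite{Sku,BGS}, that $x$ ranges over a smooth bounded domain $\mathcal D$, that $\phi=0$ on $\partial\mathcal D$, and that $F$ is supported away from the wall. Take $\cH=L^2(\mathcal D)$ and $V_k=(-\Delta_{\mathcal D}+k^2)^{-1/2}$ for $k\ge0$, extending functions by zero. Then $V_k-V_0=O(k^2)$ from $\cH$ to $H^1_0(\mathcal D)$, which gives \ref{D2}. The new operators $K_0,K_2,P$ are unitarily equivalent to compressions of the old ones, which gives \ref{D3}. The function $\chi\ell$, with $\chi\in C_c^\infty(\mathcal D)$ equal to $1$ near the plasma, shows that $K_\infty\ne0$. The proof of the first assertion of Theorem \ref{thm:compact} then applies unchanged, with an exceptional set that depends on $\mathcal D$.
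\end{Rem}

\section{Nonlinear instability}\label{sec:nonlin}

We prove Theorem \ref{thm:nonlin}. Let $z\in\T=\R/(2\pi/k)\mathbb Z$ and $w_s=\jap{(X_s,v,u)}^4$. We denote by $\cX^m$ the space of $h=(h_s)$ such that $w_s\partial^\alpha h_s\in L^2$ for $|\alpha|\le m$. The perturbation $h=f-F$ solves
\[
\partial_th=\mathscr Lh+\mathscr N(h),\qquad\mathscr L=\mathscr L_0+\mathscr K,
\]
where
\[
\mathscr L_0=-\cT-u\,\partial_z,\qquad\mathscr Kh=\frac qm\nabla_{x,z}\phi[h]\cdot\nabla_{v,u}F,\qquad\mathscr N(h)=\frac qm\nabla_{x,z}\phi[h]\cdot\nabla_{v,u}h .
\]

\step{Step 1 - The dominant eigenvalue}
The charge density of $h\in\cX^m$ is in $L^1\cap H^m(\R^2\times\T)$. We separate from the others the frequencies with zero axial component and $|p|\le1$, where $|p|^{-1}$ is integrable. This gives
\begin{equation}\label{field}
\nabla_{x,z}\phi[h]=e_1+e_2,\qquad\|e_1\|_{W^{m+1,\infty}}+\|e_2\|_{H^{m+1}}\le C\|h\|_{\cX^m}.
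\end{equation}
Thus $\mathscr K$ gains one derivative and any polynomial weight, and it is compact on each $\cX^m$. The group $\e^{t\mathscr L_0}$ is unitary on $\cX^0$, and it grows at most polynomially in each weighted Sobolev space.

A compact perturbation of a generator does not change the essential growth bound. Any half-plane $\{\Re\lambda\ge b\}$ to the right of that bound contains only finitely many points of the spectrum, which are eigenvalues. The growth bound is the maximum of the essential growth bound and the spectral bound \cite[IV.2.11--12]{EN}. Since there is a growing mode, $\mathscr L$ has an eigenvalue $\lambda_*$ of maximal real part $\sigma>0$, and
\begin{equation}\label{semigroup}
\|\e^{t\mathscr L}\|_{\cX^0\to\cX^0}\le C\e^{3\sigma t/2}.
\end{equation}
An associated eigenfunction satisfies
\begin{equation}\label{eigen}
g=\int_0^\infty\e^{-\lambda_*t}\e^{t\mathscr L_0}\mathscr Kg\dd t .
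\end{equation}
By induction, $g$ belongs to all weighted Sobolev spaces. Its field is bounded, and is not zero by \eqref{eigen}. After multiplying $g$ by a constant, we may assume that $\nabla\phi[\Re g]$ does not vanish identically on some set $\{|x|\le R_0\}$.

\step{Step 2 - Nonnegative initial data}
We use Glaeser's inequality \cite{Gla}. For $Y\in\R^5$, let $\mathcal M(Y)$ be the supremum of $F+|\nabla^2F|$ on the unit ball centered at $Y$. Since $F\ge0$, Taylor's formula with step $(F/\mathcal M)^{1/2}\le1$ gives $|\nabla F|^2\le\frac94F\mathcal M$. As $F$ is invariant under the bounded flow of $\cT$, \eqref{eigen} and \ref{C2} imply
\[
|g_s|^2\le C\sup_t|U^t\nabla F_s|^2\le C_*F_sW,\qquad W=\exp\big(-\jap{(x,v,u)}^{\gamma/2}\big).
\]
There are charges of both signs, so we can choose $c_s\ge C_*/4$ with $\sum_sq_sc_s=0$. Then
\[
f_s^\delta(0)=F_s+\delta\Re g_s+\delta^2c_sW
\]
is nonnegative, and is $O(\delta)$-close to $F$ in all weighted Sobolev spaces.

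\step{Step 3 - Energy estimate}
In the variables $(X,z,v,u)$ we have $\mathscr L_0=-\Omega v^\perp\cdot\nabla_v-u\,\partial_z$. We equip $\cX^5$ with the equivalent norm
\[
\tn h^2=\sum_s\sum_{j\le5}\|w_s\mathsf D^jh_s\|^2,\qquad\mathsf D=(\nabla_X,\partial_z,\nabla_v,\eta\,\partial_u),\qquad\eta=\sigma/20,
\]
where $\mathsf D^j$ is the full tensor of derivatives of order $j$. Rotations of $v$ preserve this norm, and $[\eta\partial_u,u\partial_z]=\eta\partial_z$. So $\mathscr L_0$ contributes at most $\frac\sigma4\tn h$ to $\frac{\mathrm d}{\mathrm dt}\tn h$. Since $\mathscr K$ is compact on $\cX^5$, we have
\[
\tn{\mathscr Kh}\le\tfrac\sigma4\tn h+C\|h\|_{\cX^0}.
\]
Otherwise some sequence of unit vectors would tend to $0$ in $\cX^0$, hence weakly in $\cX^5$, while its image under $\mathscr K$ would not tend to $0$.

In $\mathscr N(h)$, the term with six derivatives on $h$ is integrated by parts, using $|\nabla w|\le Cw$. The derivatives of the field up to order four are bounded, by \eqref{field}. The fifth derivatives of $e_2$ are in $L^2_{x,z}$, and they multiply $w\nabla_{v,u}h\in L^\infty_{x,z}L^2_{v,u}$. Altogether,
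\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\tn h\le\frac\sigma2\tn h+C_0\|h\|_{\cX^0}+C_0\tn h^2,\qquad\|\mathscr N(h)\|_{\cX^0}\le C_0\tn h^2 .
\end{equation}
The same estimates, applied to the usual iteration scheme, give a local solution in $C([0,T];\cX^5)$, which persists as long as $\tn h$ is bounded. It is classical by Sobolev embedding. The function $f^\delta=F+h$ is transported, so it stays nonnegative.

\step{Step 4 - Conclusion}
Let $\vartheta>0$ be small. As long as
\[
\delta\e^{\sigma t}\le\vartheta,\qquad\tn h\le\frac\sigma{4C_0},\qquad\|h\|_{\cX^0}\le2\|g\|_{\cX^0}\,\delta\e^{\sigma t},
\]
Gr\"onwall's lemma and \eqref{energy} give $\tn h\le C_1\delta\e^{\sigma t}$. Duhamel's formula and \eqref{semigroup} then yield
\begin{equation}\label{approx}
\|h(t)-\delta\Re(\e^{\lambda_*t}g)\|_{\cX^0}\le C_2(\delta\e^{\sigma t})^2 .
\end{equation}
The constants do not depend on $\delta$ or $\vartheta$. For $\vartheta$ small, these bounds improve the last two assumptions, and so \eqref{approx} holds whenever $\delta\e^{\sigma t}\le\vartheta$.

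There is $c_1>0$, depending only on $\lambda_*$, such that for small $\delta$ we can choose $T_\delta$ with $\e^{\lambda_*T_\delta}>0$ and $c_1\vartheta\le\delta\e^{\sigma T_\delta}\le\vartheta$. By \eqref{approx} and \eqref{field}, both norms in Theorem \ref{thm:nonlin} are then at least $c\vartheta-C\vartheta^2$. Fixing $\vartheta$ small enough ends the proof. \qed

\appendix
\section{A sum rule for regularized determinants}\label{app}

We prove Proposition \ref{prop:sum}. For $A\in\fS_2$ with eigenvalues $\lambda_i$, recall from \cite[Chapter 9]{Sim} that
\[
\dett(I+A)=\prod_i(1+\lambda_i)\e^{-\lambda_i}.
\]
This function is holomorphic, is Lipschitz on bounded subsets of $\fS_2$, and vanishes exactly when $I+A$ is not invertible. It satisfies
\begin{gather}
\dett\big((I+A)(I+A')\big)=\dett(I+A)\,\dett(I+A')\,\e^{-\Tr(AA')},\label{prod}\\
\log\dett(I+A)=-\tfrac12\Tr(A^2)+O(\|A\|_2^3)\qquad\text{if }\|A\|_2\le\tfrac12 .\label{small}
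\end{gather}
Let $b(t)=t^2/(1+t)$. It is increasing and convex, and $\log|(1+\lambda)\e^{-\lambda}|\le Cb(|\lambda|)$. Weyl's inequality gives $\log|\dett(I+A)|\le C\sum_ib(s_i(A))$, where the $s_i$ are the singular values. Since $b(t)\le\min(t,t^2)$ and $s_{2i-1}(A+A')\le s_i(A)+s_i(A')$, we get
\begin{equation}\label{upper}
\log|\dett(I+A)|\le C\|A\|_{3/2}^{3/2},\qquad\log|\dett(I+A+A')|\le C\big(\|A\|_1+\|A'\|_2^2\big).
\end{equation}

Set $d_n(\zeta)=\dett(I+\zeta L_n(\zeta))$, which has no zero on $\cS_n$. Passing to a subsequence, we may assume that $\Tr((H_n+G_n)^2)\to\Psi\in\C$, and we must show that $\Psi=0$. Let $\pm m_{n,i}$ be the nonzero eigenvalues of $H_n$, with $m_{n,1}\ge m_{n,2}\ge\dots$, completed by zeros if necessary. We may also assume that
\[
m_{n,i}\to m_i\quad\text{for each }i,\qquad\sum_im_{n,i}^2\to\mathfrak g+\sum_im_i^2,\qquad\text{with }\mathfrak g\ge0 .
\]

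\step{Step 1 - Comparison with the self-adjoint part}
Fix a nonreal direction for $\zeta$. Then $\Gamma=(I+\zeta H_n)^{-1}$ has norm at most $1/|\sin\arg\zeta|$. With $Z=L_n-H_n-G_n$ we have
\[
I+\zeta L_n=(I+\zeta H_n)\big(I+\zeta\Gamma G_n+\zeta\Gamma Z\big).
\]
Since $\zeta H_n\Gamma=I-\Gamma$ is bounded, $|\zeta^2\Tr(H_n\Gamma G_n)|\le C|\zeta|$. Also $|\zeta^2\Tr(H_n\Gamma Z)|\le C\eps_n|\zeta|^2$. By \eqref{prod} and \eqref{upper},
\begin{equation}\label{compare}
\log|d_n(\zeta)|\le\sum_i\log|1-\zeta^2m_{n,i}^2|+C\big(|\zeta|+\eps_n|\zeta|^2\big),
\end{equation}
where $C$ depends on the direction but not on $n$.

\step{Step 2 - The limit at bounded $\zeta$}
The entire functions $\dett(I+\zeta(H_n+G_n))$ are bounded by $\e^{C|\zeta|^2}$. A subsequence converges to an entire function $d(\zeta)=1-\Psi\zeta^2/2+O(\zeta^3)$ with the same bound. By the Lipschitz property, $d_n\to d$ locally uniformly in the sector $-13\pi/8<\arg\zeta<7\pi/8$. This sector covers $\C\setminus\{0\}$, so $d$ has no zero by Hurwitz's theorem. By Hadamard's factorization theorem,
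\[
d(\zeta)=\e^{-\Psi\zeta^2/2}.
\]
As $m_{n,i}^2\le C/i$, we can let $n\to\infty$ in \eqref{compare}. On each nonreal ray we obtain
\[
-\tfrac12\Re(\Psi\zeta^2)\le-\mathfrak g\Re(\zeta^2)+\sum_i\log(1+|\zeta|^2m_i^2)+C|\zeta|=-\mathfrak g\Re(\zeta^2)+o(|\zeta|^2)
\]
as $|\zeta|\to\infty$. The direction is arbitrary, and therefore
\begin{equation}\label{Psig}
\Psi=2\mathfrak g\ge0 .
\end{equation}

\step{Step 3 - A bound on the outer arc}
Let $f_n=\log d_n$ on $\cS_n$, with the branch given by \eqref{small} for small $|\zeta|$. By \eqref{upper}, the function $\Phi_n=CR_n^{31/20}-f_n$ has positive real part if $C$ is large.

The map $w=(\zeta\e^{3i\pi/8})^{2/5}$ sends $\cS_n$ onto
\[
\{\Re w>0,\ \varrho^{-1}<|w|<8^{2/5}\varrho\},\qquad\varrho=R_n^{2/5}.
\]
Fix $w_0>0$ so small that $|f_n|\le1$ at $w=w_0$ for large $n$. Since $8^{2/5}>2$, the image contains the disc of center $\varrho$ and radius $\varrho-w_0/2$. By the Schwarz--Pick lemma, $\log|\Phi_n|$ is $1$-Lipschitz for the hyperbolic metric of any disc in the image. Hence
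\[
|\Phi_n|_{w=\varrho}\le\frac{4\varrho}{w_0}\,|\Phi_n|_{w=w_0}\le CR_n^{39/20}.
\]
The arc $\{|\zeta|=R_n,\ |\arg\zeta|\le3\pi/4\}$ is sent to $\{|w|=\varrho,\ -3\pi/20\le\arg w\le9\pi/20\}$. It is reached from $w=\varrho$ by a fixed number of discs of radius comparable to $\varrho$. So $|f_n|\le CR_n^{39/20}=o(R_n^2)$ on this arc.

\step{Step 4 - The contour integral}
Let $r_0>0$ be small. We integrate $f_n(\zeta)\zeta^{-3}$ along the boundary of $\{r_0\le|\zeta|\le R_n,\ |\arg\zeta|\le3\pi/4\}$, and we get zero by Cauchy's theorem. The outer arc contributes $o(1)$ by Step 3. The inner arc contributes $3i\pi\Psi/4+O(r_0)+o(1)$ by \eqref{small}. The two rays contribute $-i\int_{r_0}^{R_n}f_n(r\e^{\pm3i\pi/4})r^{-3}\dd r$. Taking imaginary parts,
\begin{equation}\label{sumrule}
\frac{3\pi}4\Psi=\sum_\pm\int_{r_0}^{R_n}\log|d_n(r\e^{\pm3i\pi/4})|\,\frac{\mathrm dr}{r^3}+O(r_0)+o(1).
\end{equation}
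On these rays $\zeta^2$ is imaginary, while $\Psi$ is real. By Step 2, the integrals over $[r_0,r_1]$ therefore tend to $0$ for each fixed $r_1$. By \eqref{compare}, the remaining part is at most
\[
\sum_i\int_{r_1}^\infty\log(1+r^4m_{n,i}^4)\frac{\mathrm dr}{r^3}+\frac C{r_1}+C\eps_n\log R_n .
\]
Now $\int_0^\infty\log(1+r^4m^4)r^{-3}\dd r=\pi m^2/2$. By Fatou's lemma, the upper limit of the last sum as $n\to\infty$ is at most
\[
\frac\pi2\Big(\mathfrak g+\sum_im_i^2\Big)-\sum_i\int_0^{r_1}\log(1+r^4m_i^4)\frac{\mathrm dr}{r^3},
\]
which tends to $\pi\mathfrak g/2$ as $r_1\to\infty$. In \eqref{sumrule} we let $n\to\infty$, then $r_1\to\infty$ and $r_0\to0$. With \eqref{Psig}, we obtain
\[
0\le\frac{3\pi}4\Psi\le\frac\pi2\mathfrak g=\frac\pi4\Psi .
\]
Hence $\Psi=0$. \qed

\begin{thebibliography}{99}
\bibitem{BaGS} C. Bardos, Y. Guo, W. Strauss, \emph{Stable and unstable ideal plane flows}, Chinese Ann. Math. Ser. B 23 (2002), 149--164.
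\bibitem{BW} J. Bedrossian, F. Wang, \emph{The linearized Vlasov and Vlasov--Fokker--Planck equations in a uniform magnetic field}, J. Stat. Phys. 178 (2020), 552--594.
\bibitem{BGS} Yu. O. Belyaeva, B. Gebhard, A. L. Skubachevskii, \emph{A general way to confined stationary Vlasov--Poisson plasma configurations}, Kinet. Relat. Models 14 (2021), 257--282.
\bibitem{BH} A. J. Brizard, T. S. Hahm, \emph{Foundations of nonlinear gyrokinetic theory}, Rev. Mod. Phys. 79 (2007), 421--468.
\bibitem{Dav} R. C. Davidson, \emph{Vlasov equilibrium and nonlocal stability properties of an inhomogeneous plasma column}, Phys. Fluids 19 (1976), 1189.
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.
\bibitem{GOS} A. A. Galeev, V. N. Oraevskii, R. Z. Sagdeev, \emph{``Universal'' instability of an inhomogeneous plasma in a magnetic field}, Sov. Phys. JETP 17 (1963), 615.
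\bibitem{Gla} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.
\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.
\bibitem{GS} Y. Guo, W. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995), 861--894.
\bibitem{HK} D. Han-Kwan, \emph{On the confinement of a tokamak plasma}, SIAM J. Math. Anal. 42 (2010), 2337--2367.
\bibitem{Hel} P. Helander, \emph{Microstability of magnetically confined electron-positron plasmas}, Phys. Rev. Lett. 113 (2014), 135003.
\bibitem{HP} P. Helander, G. G. Plunk, \emph{The universal instability in general geometry}, Phys. Plasmas 22 (2015), 090706.
\bibitem{Kno} P. Knopf, \emph{Confined steady states of a Vlasov--Poisson plasma in an infinitely long cylinder}, Math. Methods Appl. Sci. 42 (2019), 6369--6384.
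\bibitem{KW} P. Knopf, J. Weber, \emph{On the two and one-half dimensional Vlasov--Poisson system with an external magnetic field: global well-posedness and stability of confined steady states}, Nonlinear Anal. Real World Appl. 65 (2022), 103460.
\bibitem{KR} N. A. Krall, M. N. Rosenbluth, \emph{Universal instability in complex field geometries}, Phys. Fluids 8 (1965), 1488.
\bibitem{LAD} M. Landreman, T. M. Antonsen, Jr., W. Dorland, \emph{Universal instability for wavelengths below the ion Larmor scale}, Phys. Rev. Lett. 114 (2015), 095003.
\bibitem{Mik} A. B. Mikhailovskii, \emph{Theory of plasma instabilities, Vol. 2: Instabilities of an inhomogeneous plasma}, Consultants Bureau, 1974.
\bibitem{RM} D. W. Ross, S. M. Mahajan, \emph{Are drift-wave eigenmodes unstable?}, Phys. Rev. Lett. 40 (1978), 324.
\bibitem{RT} F. Rousset, N. Tzvetkov, \emph{A simple criterion of transverse linear instability for solitary waves}, Math. Res. Lett. 17 (2010), 157--169.
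\bibitem{RS} L. I. Rudakov, R. Z. Sagdeev, \emph{On the instability of a nonuniform rarefied plasma in a strong magnetic field}, Sov. Phys. Dokl. 6 (1961), 415.
\bibitem{Sim} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Sku} A. L. Skubachevskii, \emph{Vlasov--Poisson equations for a two-component plasma in a homogeneous magnetic field}, Russian Math. Surveys 69 (2014), 291--330.
\bibitem{TG} M. F. Thomsen, S. P. Gary, \emph{A nonlocal theory of an electrostatic sinusoidal density drift instability}, J. Geophys. Res. 87 (1982), 3551.
\bibitem{TCWS} K. T. Tsang, P. J. Catto, J. C. Whitson, J. Smith, \emph{``Absolute universal instability'' is not universal}, Phys. Rev. Lett. 40 (1978), 327.
\end{thebibliography}

\end{document}
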